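# Almost sure synchronization of N-coupled expanding maps in Bose–Mesner algebra perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarizadeh, Behnia, Faizi and Ahadpour computed the coupling constants for which identical maps on an association scheme have a linearly stable synchronized state. We prove that, for a wide class of smooth chaotic maps, their region is a region of global synchronization. The local map is any orientation-preserving $C^2$ circle map with derivative greater than one, written on the real line with a fixed point at infinity. The coupling is any primitive stochastic one: internal, external or mixed. Let $\Lambda$ be the largest transverse Lyapunov exponent. If $\Lambda<0$, Lebesgue almost every orbit synchronizes exponentially, even when the synchronized state contains transversely unstable periodic orbits. Under a nondegeneracy condition the rate is exactly $\Lambda$, and for $\Lambda>0$ almost every orbit approaches and leaves the synchronized state infinitely often.

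**PACS:** 05.45.Xt, 05.45.Ra

## 1. Introduction

Coupled map lattices are among the simplest models of spatially extended chaos, and a basic question is when their elements come to move in step. Linearization answers it in terms of the Lyapunov exponent $\lambda_L$ of the local map $\Phi$ and the second largest eigenvalue modulus $\sigma$ of the coupling matrix [2, 3, 4]. The condition is

$$\Lambda:=\lambda_L+\ln\sigma<0. \tag{1.1}$$

Jafarizadeh, Behnia, Faizi and Ahadpour [1] introduced a model that mixes internal and external coupling on an association scheme. They used the Bose–Mesner algebra to turn (1.1) into linear inequalities for the coupling constants.

Condition (1.1) is local. Under suitable hypotheses it gives a basin of positive measure, which may be riddled [5, 6], and it can fail to describe the behaviour far from synchrony [7]. The general global criteria replace $e^{\lambda_L}$ by $\sup|\Phi'|$ [4, 8]. They are sharp for maps of constant absolute slope, such as the tent map [9, 10]. Lyapunov functions have also been found for small logistic rings [11]. Outside the stable region, intermittent synchronization has been proved for certain lattices of tent-like and piecewise linear maps [12, 13]. For Boole maps, which belong to our class, conditional exponents of driven systems were computed in [14]. We know of no earlier proof that (1.1) gives almost sure synchronization on arbitrary networks for a class of smooth maps of nonconstant slope.

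This paper has three aims.

1. We show that almost every orbit of the expanding maps of Section 3 comes arbitrarily close to synchrony, however weak the coupling.
2. We show that (1.1) makes almost every orbit synchronize.
3. We prove the converse and find the exact rate.

The proof follows lines parallel to the diagonal. Along such a line every coordinate is increasing. A close passage by a pole of $\Phi$ sends the network far out, where the dynamics is nearly linear and the coupling has time to equalize the coordinates. The main difficulty is that the effects of several poles can cancel or mask each other. We overcome it with a convex weight and an extremal choice of scale.

Several ingredients come from elsewhere. Combining stable sets with a density argument on expanding curves is modelled on [5, 15], growth of curves is used for lattices in [12, 13], and measuring scales by distortion sums is standard in one-dimensional dynamics [16].

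Sections 2 and 3 describe the algebra and the model, and Section 4 the invariant measure at the synchronized state. Section 5 states and proves the theorem. Examples are given in Section 6 and an outlook in Section 7. Two appendices contain elementary estimates.

## 2. Association schemes and the Bose–Mesner algebra

A symmetric association scheme on $N\ge2$ points is given by symmetric 0–1 matrices $A_0=I,A_1,\dots,A_d$ that sum to the all-one matrix and span a commutative algebra. This algebra has primitive idempotents $E_0,\dots,E_d$, where $E_0$ projects onto $\mathbf 1=(1,\dots,1)^t$, and $A_\alpha E_\beta=P_{\beta\alpha}E_\beta$. Let $k_\alpha$ be the valency of $A_\alpha$. The couplings of [1] are

$$A'=\sum_\alpha\frac{\epsilon'_\alpha}{k_\alpha}A_\alpha,\qquad A''=\sum_\alpha\frac{\epsilon''_\alpha}{k_\alpha}A_\alpha,\qquad A=\epsilon A'+(1-\epsilon)A''.$$

We take $0\le\epsilon\le1$, and we take $(\epsilon'_\alpha)$ and $(\epsilon''_\alpha)$ to be probability vectors. With $\eta_\alpha=\epsilon\epsilon'_\alpha+(1-\epsilon)\epsilon''_\alpha$, the eigenvalues of $A$ are $\lambda_\beta=\sum_\alpha\eta_\alpha P_{\beta\alpha}/k_\alpha$. Thus (1.1) is the interior of the feasible region of [1]:

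$$1-e^{-\lambda_L}<\sum_{\alpha=1}^d(k_\alpha-P_{\beta\alpha})\frac{\eta_\alpha}{k_\alpha}<1+e^{-\lambda_L},\qquad \beta=1,\dots,d. \tag{2.1}$$

The proofs need less structure. From now on $A'$ and $A''$ are arbitrary row-stochastic matrices such that $A$ is *primitive*, meaning that some power of $A$ is positive. In a scheme this follows from (2.1).

## 3. Generic N-coupled expanding maps

### 3.1 Definition of the model

Let $\phi:\mathbb R\to\mathbb R$ be $C^2$, with

$$\phi(\theta+\pi)=\phi(\theta)+m\pi,\qquad \phi'\ge\kappa>1,\qquad \phi(\pi/2)\in\pi/2+\pi\mathbb Z,$$

where $m\ge2$ is an integer. Define $\Phi(\tan\theta)=\tan\phi(\theta)$. Every expanding circle map has a fixed point, so the last condition only specifies where the circle is cut.

The map $\Phi$ has $m-1$ real poles. Let $\rho(x)$ be the distance from $x$ to the nearest pole, and call $h(x)=1+1/\rho(x)$ the *depth* of $x$. Note that $1/h$ is 1-Lipschitz. Put $a=1/\phi'(\pi/2)<1$.

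The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Appendix A shows that

$$\Phi'(x)(1+x^2)\ge\kappa(1+\Phi(x)^2), \tag{3.1}$$

$$\Phi'\asymp h^2,\qquad |(\ln\Phi')'|\le C/\rho,\qquad |\Phi(x)|\le a|x|+Ch(x), \tag{3.2}$$

$$\Phi(x)=ax+O(1),\qquad \Phi'(x)=a+O(1/|x|)\qquad(|x|\to\infty). \tag{3.3}$$

With $\Phi$ acting on each coordinate, the model of [1] is

$$x(n+1)=F(x(n)),\qquad F(x)=\epsilon A'\Phi(x)+(1-\epsilon)\Phi(A''x). \tag{3.4}$$

Write $F(x)=B_2\Phi(B_1x)$ with

$$B_1=\begin{pmatrix}I\\A''\end{pmatrix},\qquad B_2=\big(\epsilon A'\ \ \ (1-\epsilon)I\big),$$

deleting any zero columns of $B_2$ and the matching rows of $B_1$. Then $A=B_2B_1$. The *inputs* $u(n)=B_1x(n)$ satisfy

$$u(n+1)=W\Phi(u(n)),\qquad x(n+1)=B_2\Phi(u(n)),\qquad W=B_1B_2.$$

The matrix $W$ is stochastic. Since $W^{k+1}=B_1A^kB_2$, there is $q\ge1$ with $W^k>0$ for all $k\ge q$.

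### 3.2 Synchronization of coupled maps

Let $D(x)=\max_ix_i-\min_ix_i$. We measure the synchronization error of states and outputs together:

$$\Delta_n=D(x(n))+D(\Phi(x(n))).$$

Let $\sigma<1$ be the largest modulus of an eigenvalue of $A$ other than 1. For $\sigma<\sigma_0<1$, the seminorm $|x|_*=\sup_{k\ge0}\sigma_0^{-k}D(A^kx)$ satisfies

$$D(x)\le|x|_*\le CD(x),\qquad |Ax|_*\le\sigma_0|x|_*.$$

We write $\|\cdot\|$ for the maximum norm.

## 4. Invariant measure at synchronized state

On the diagonal, (3.4) reduces to $\Phi$. We use two classical facts about $C^2$ expanding circle maps. Write $\xi_n=\phi^n(\xi)$ and $L_n(\xi)=(\phi^n)'(\xi)$.

First, $\phi$ has an ergodic invariant probability $\mu$ on $\mathbb R/\pi\mathbb Z$ with continuous positive density [17]. Moreover $L_n$ varies by a bounded factor on any interval whose $n$-th image has bounded length. The Lyapunov exponent is $\lambda_L=\int\ln\phi'\,d\mu$.

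Second, for each $\zeta>0$ there is $c_\zeta>0$ such that [18]

$$\operatorname{Leb}\{\xi\in[-\pi/2,\pi/2]:L_n(\xi)<e^{(\lambda_L-\zeta)n}\}\le Ce^{-c_\zeta n}. \tag{4.1}$$

Let $S=\phi^{-1}(\pi/2+\pi\mathbb Z)$. It consists of the angles of the poles and of infinity. Call $\xi$ *typical* if its orbit avoids $S$, is equidistributed for $\mu$, and satisfies

$$n^{-1}\ln L_n(\xi)\to\lambda_L,\qquad n^{-1}\ln\operatorname{dist}(\xi_n,S)\to0.$$

Almost every $\xi$ is typical, by the ergodic theorem and the Borel–Cantelli lemma.

The synchronized measure $\mu_{\rm syn}$ is the image of $\mu$ under $\xi\mapsto(\tan\xi)\mathbf 1$.

## 5. Stability analysis at synchronized state

**Theorem.** *Let $\Phi$ be as in Section 3.1, let $A$ be primitive, and put $\Lambda=\lambda_L+\ln\sigma$. For Lebesgue almost every $x(0)\in\mathbb R^N$ the following hold.*

**(a)** $\liminf_n\Delta_n=0$.

**(b)** *If $\Lambda<0$, then $\limsup_n n^{-1}\ln\Delta_n\le\Lambda$, and the empirical measures of the orbit converge weakly to $\mu_{\rm syn}$.*

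**(c)** *Suppose that $\det A\neq0$, and that either $\epsilon\in\{0,1\}$ or $\phi$ is real analytic. Then:*

- *if $\Lambda<0$, then $n^{-1}\ln\Delta_n\to\Lambda$;*
- *if $\Lambda=0$, then $\Delta_n$ does not decay exponentially;*
- *if $\Lambda>0$, then $\limsup_n\Delta_n>0$.*

*For $\epsilon\in\{0,1\}$, one may replace $\Delta_n$ by $D(x(n))$ throughout.*

We prove (a) and (b) for almost every point of every line $x(0)=x^0+t\mathbf 1$. Fubini's theorem then gives the statements in $\mathbb R^N$.

### 5.1 Stability analysis by monotone curves

Fix such a line and put $y(k)=\partial_tu(k)$. Then $y(0)=\mathbf 1$ and

$$y_i(k+1)=\sum_jW_{ij}\,\Phi'(u_j(k))\,y_j(k). \tag{5.1}$$

Every input is therefore strictly increasing on each interval where it is defined. In particular the orbit exists for all but countably many $t$.

A *site* is a pair $e=(i,k)$. It has *speed* $y_e=y_i(k)$ and depth $h_e=h(u_i(k))$, and we put $R_e=y_eh_e$. We call $(i,k)$ an *ancestor* of $(j,n)$ if $k<n$ and $(W^{n-k})_{ji}>0$. Every site at least $q$ steps earlier is an ancestor. Finally, put

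$$z_k=\min_iy_i(k),\qquad M_k=1+\|u(k)\|,\qquad H_k=\max_ih(u_i(k)).$$

**Lemma 1.** *For $k\le l$,*

$$z_k\le M_k^2\kappa^{-(l-k)}z_l,\qquad z_k\le CM_kz_l, \tag{5.2}$$

$$M_{k+1}\le aM_k+CH_k. \tag{5.3}$$

*If $e'$ is an ancestor of $e$ at most $3q$ steps earlier, then*

$$y_e\ge c\,y_{e'}h_{e'}^2. \tag{5.4}$$

*Proof.* Let $g\ge1$ be convex, with $\Phi'g\ge b\,(g\circ\Phi)$ for some $b>0$. If $y_j(k)\ge s\,g(u_j(k))$ for all $j$, then (5.1) and Jensen's inequality give $y_i(k+1)\ge bs\,g(u_i(k+1))$ for all $i$. Hence

$$z_l\ge b^{l-k}z_k/\max_jg(u_j(k)).$$

By (3.1) we may take $g=1+x^2$ and $b=\kappa$. By Appendix A we may also take $b=1$ and a weight with $g(x)\le C(1+|x|)$. This proves (5.2). The other two bounds follow from (3.2) and (5.1). ∎

**Lemma 2.** *If $M_0\le H$ and $H_k\le H$ for all $k\le l$, then $\sum_{k\le l}z_k\le CHz_l$.*

*Proof.* By (5.3), $M_k\le CH$ for $k\le l$. A geometric mean of the two bounds in (5.2) gives, for $k\le k'$,

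$$z_k\le CM_k^{6/5}\kappa^{-(k'-k)/5}z_{k'}. \tag{5.5}$$

Let $i$ be the last time $\le l-q$ with $H_i\ge H^{3/4}$, and put $i=-1$ if there is none. If $i\ge0$, then (5.4) and (5.2) give

$$z_i\le CH^{-3/2}z_{i+q}\le CH^{-1/2}z_l.$$

By (5.5), $\sum_{k\le i}z_k\le CH^{6/5}z_i\le CH^{7/10}z_l$.

For $i<k\le l-q$, (5.3) gives $M_k\le C(a^{k-i}H+H^{3/4})$. Use the second bound of (5.2) when the first term is the larger, and (5.5) otherwise. This yields

$$z_k\le C\big(a^{k-i}H+H^{9/10}\kappa^{-(l-k)/5}\big)z_l,$$

whose sum is at most $CHz_l$. Each of the last $q$ terms is at most $CHz_l$ by (5.2). ∎

**Lemma 3.** *Suppose that $u(k)$ is $C^1$ on a parameter interval $I$, and that each $y_i(k)$ varies there by a factor at most $K$. Then there is a subinterval of length at least $c|I|$ on which $\rho(u_i(k))\ge c|I|\,y_i(k)$ for all $i$, and each $y_i(k+1)$ varies by a factor at most $C$. The constants depend on $K$.*

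*Proof.* For each input $i$ and pole $p$, the set where $|u_i(k)-p|<\varepsilon|I|\min_Iy_i(k)$ is an interval of length at most $2\varepsilon|I|$. Remove these intervals for a small fixed $\varepsilon$, and keep the longest remaining component. On it, (3.2) gives $|\partial_t\ln\Phi'(u_i(k))|\le C/|I|$. Now apply (5.1). ∎

**Lemma 4.** *For almost every $t$, the sequence $H_k$ is unbounded.*

*Proof.* Fix $H$, and let $E$ be the set of $t$ with $M_0\le H$ and $\sup_kH_k\le H$. Constants may depend on $H$ in this proof. Take $t_0\in E$ and $J=[t_0-r,t_0+r]$ with $r\le1$.

Let $n$ be the first time at which $H_n\ge2H$ somewhere on $J$. Up to that time $u(k)$ is $C^1$ and bounded on $J$, and $z_k\ge c\kappa^k$. So $n$ is finite.

For $k\le n-q$, Lemma 1 gives $y_i(k)\le Cz_{k+q}\le C\kappa^{k-n}z_n$. Also $\int_Jz_n\,dt\le C$. Hence the lengths of the intervals $u_i(k,J)$, $k<n$, have bounded sum. By (3.2) and (5.1), each $y_i(n)$ varies by a bounded factor on $J$, and so $y_i(n)\le C/r$.

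It follows that $H_n>H$ on a subinterval of $J$ of length $cr$. Thus $E$ has no Lebesgue density point, and it is null. ∎

### 5.2 Return to the synchronized state

The next statement is the main step. Its constants do not depend on $r$ or $M$.

**Proposition 5.** *For almost every $t_0$ there are arbitrarily small $r$, with arbitrarily large associated $M$, that have the following property. For some time $n'$ and some interval $J'\subset[t_0-r,t_0+r]$ with $|J'|\ge cr$, the curve $u(n')$ is $C^1$ on $J'$ and satisfies there*

$$\|u(n')\|\le M,\qquad y_i(n')\asymp M/r\quad\text{for all }i.$$

*Proof.* Take $t_0$ as in Lemma 4, and let $H\ge M_0$ be large.

*Step 1: choice of scale.* In this step everything is evaluated at $t_0$. Among the sites of depth at least $H$, choose one, $e=(j,n)$, for which $R_e$ is smallest. It exists because $z_k\to\infty$. Put $R=R_e$. Both $n$ and $R$ tend to infinity with $H$.

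We claim that $H_k<H$ for $k\le n-q$. Otherwise let $e'$, at time $k$, be a deepest site among these times. If $k>n-2q$, then (5.4) gives $y_e\ge cR_{e'}$. If $k\le n-2q$, then $M_{k+q}\le Ch_{e'}$ by (5.3), and (5.2) and (5.4) give

$$y_e\ge z_n\ge c\,z_{k+q}/h_{e'}\ge cR_{e'}.$$

In both cases $R\ge cHR_{e'}>R_{e'}$, which contradicts the choice of $e$.

By (5.4), a site at time $k\le n-2q$ has $R_{(i,k)}\le Cz_{k+q}$. A site at time $n-2q<k\le n-q$ has $R_{(i,k)}\le Cy_e$. Apply Lemma 2 with $l=n-q$, and use $z_{n-q}\le Cy_e$ and $Hy_e\le R$. We obtain

$$\sum_{k\le n-q}\max_iR_{(i,k)}\le CR. \tag{5.6}$$

*Step 2: an alternative for each site.* Put $r=\delta_0/R$, with $\delta_0$ a small constant, and $J=[t_0-r,t_0+r]$. We consider sites at times up to $n+q$. Call such a site $e'$ *marked* if its time exceeds $n-q$ and $R_{e'}(t_0)\ge R$. Call it *free* if it has no marked ancestor. By Step 1 and the choice of $e$, every unmarked site has depth less than $H$ at $t_0$.

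Every free site is defined on all of $J$, and its speed stays within a factor 2 of its value at $t_0$. To see this, induct on time. Each ancestor $e'$ is free and unmarked, so $R_{e'}\le CR$ at $t_0$. Its input moves by at most $2rR_{e'}/h_{e'}$ on $J$. So its depth at most doubles, and $\ln\Phi'$ changes there by at most $CrR_{e'}$. By (5.1), the change in the logarithm of a speed is bounded by the sum over time of the largest of these errors. By (5.6) that sum is at most $C\delta_0$, which closes the induction.

There are now three kinds of site.

- A free unmarked site has depth at most $2H$ on $J$.
- A free marked site satisfies $1/h(t)\le1/h(t_0)+2ry(t_0)\le2y(t_0)/R$. Hence $y(t)h(t)\ge R/4$ on $J$.
- A site that is not free has an earliest marked ancestor, which is free. By (5.4) its speed is at least $cR$ wherever it is defined.

Thus, at every point of $J$ where it is defined, each site up to time $n+q$ satisfies

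$$h\le2H\qquad\text{or}\qquad\big(\text{its time exceeds }n-q\text{ and }yh\ge cR\big). \tag{5.7}$$

The site $e$ is marked. It is also free, since a marked ancestor would give $y_e\ge cR\ge cHy_e$. On $J$ it therefore has $yh\ge R/4$ and depth at least $H/2$.

*Step 3: cutting.* All sites at time $n-q$ are free. Starting from that time, apply Lemma 3 a total of $3q$ times. This gives $J'\subset J$ with $|J'|\ge cr$, on which each speed at time $n'=n+2q$ varies by a bounded factor.

Fix $t\in J'$, and let $H^+$ be the largest depth up to time $n+q$. Some site at a time in $(n-q,n+q]$ has $h\ge H^+/4$ and $yh\ge cR$. If $H^+>2H$, take a deepest site and use (5.7); otherwise take $e$. By (5.4),

$$z_{n'}\ge cRH^+.$$

For $n+q\le k<n'$, the site $e$ and (5.4) give $z_k\ge cR$. The bound on $\rho$ in Lemma 3 then gives $H_k\le C$ at these times. So $M_{n'}\le CH^+$ by (5.3), and

$$z_{n'}\ge cR\max(M_{n'},H)\quad\text{on }J'.$$

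Put $M=\sup_{J'}M_{n'}$. The speeds vary by a bounded factor, so they are all at least $cM/r$. They are at most $CM/r$ because each coordinate ranges over an interval of length at most $2M$. Finally $z_{n'}\ge cH/r$ forces $M\ge cH$. ∎

**Proposition 6.** *There is $C_0$ such that, for every $\delta>0$ and almost every $t_0$, the following holds for arbitrarily small $r$. There are a time $n$, a number $M\ge1/\delta$, and an interval $J\subset[t_0-r,t_0+r]$ with $|J|\ge r/C_0$, on which $x(n)$ is $C^1$, its coordinates have a common sign, and*

$$\frac M{C_0}\le|x_i(n)|\le C_0M,\qquad \frac M{C_0r}\le\partial_tx_i(n)\le\frac{C_0M}r,\qquad D(x(n))\le\delta M.$$

*Proof.* Start from Proposition 5 and write $u=u(n')$. Let $\bar u$ be its mean for the stationary distribution of $W$. This mean has speed at least $cM/r$. So on a subinterval of length $cr$ it has constant sign and $|\bar u|\ge cM$.

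Choose $k_1$, independent of $M$, such that $\|W^ku-\bar u\mathbf 1\|\le|\bar u|/2$ for all $k\ge k_1$. Apply Lemma 3 a total of $k_1$ times, and call the resulting interval $J$. During these steps all inputs stay at distance at least $cM$ from the poles. By (3.3),

$$u(n'+k)=a^kW^ku+O(1) \tag{5.8}$$

on $J$ for $k=k_1$.

No more cutting is needed. For any fixed $k\ge k_1$ and all large $M$, induction gives (5.8) on the same interval $J$. The coordinates have a common sign and size $\asymp a^kM$, and the speeds are $\asymp a^kM/r$. The constants in these two comparisons do not depend on $k$.

Now $x(n'+k+1)=a^{k+1}B_2W^ku+O(1)$. Choose $k$ so large that $D(W^ku)\le\delta M/2$, then take $M$ large, and rename $a^{k+1}M$ as $M$. ∎

*Proof of Theorem (a).* Let $K$ be large and $x\in[K,\infty)^N$; negative coordinates are treated in the same way. By (3.3),

$$F(x)-\Phi(x_1)\mathbf 1=aA(x-x_1\mathbf 1)+O(D(x)/K).$$

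Therefore

$$|F(x)|_*\le(a\sigma_0+C/K)|x|_*,\qquad \min F(x)\ge(a-C/K)\min x,\qquad \max F(x)\le(a+C/K)\max x.$$

So the ratio $|x|_*/\min x$ contracts by a fixed factor at each step until the orbit leaves $[K,\infty)^N$, which it eventually does.

Start from a point of the curve in Proposition 6. The number of these steps tends to infinity with $M$. At the last of them $\min x\le CK$, so the error $\Delta$ at that time tends to zero as $M\to\infty$.

Given $\varepsilon>0$ and $n_1$, the interval $J$ is thus disjoint from $\{t:\Delta_n\ge\varepsilon\text{ for all }n\ge n_1\}$ once $\delta$ is small. This set is null by the Lebesgue density theorem. ∎

### 5.3 Stability analysis by Lyapunov exponent

Near the diagonal we use the angles $\theta_i=\arctan x_i$. For an interval $I\subset\mathbb R\setminus S$, put $\omega(I)=|I|/\operatorname{dist}(I,S)$. On $I^N$ the map $F$ lifts to a continuous map $G:I^N\to\phi(I)^N$, with $G(\xi\mathbf 1)=\phi(\xi)\mathbf 1$. We write $\bar\theta$ for the mean of $\theta$ for the stationary distribution of $A$.

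**Lemma 7.** *Suppose that $\omega(I)$, $\omega(\tilde I)$ and $\operatorname{diam}(I\cup\tilde I)$ are at most $\omega$, where $\omega$ is small. For $\theta\in I^N$, $\tilde\theta\in\tilde I^N$ and $\xi\in I$, there is a matrix $E$ with $\|E\|\le C\omega$ such that*

$$G(\theta)-G(\tilde\theta)=\phi'(\xi)(A+E)(\theta-\tilde\theta).$$

*Proof.* If $\tan\psi=B\tan\theta$ and $\tan\tilde\psi=B\tan\tilde\theta$, then

$$\sin(\psi_i-\tilde\psi_i)=\sum_jB_{ij}\frac{\cos\psi_i\cos\tilde\psi_i}{\cos\theta_j\cos\tilde\theta_j}\sin(\theta_j-\tilde\theta_j).$$

On each of $I,\tilde I,\phi(I),\phi(\tilde I)$, the cosine varies by a factor $1+O(\omega)$. So the two averaging steps multiply differences by $B_1+O(\omega)$ and $B_2+O(\omega)$. The step $\phi$ between them multiplies each coordinate of the difference by $\phi'(\xi)(1+O(\omega))$. ∎

**Lemma 8.** *Let $\sigma<\tau<e^{-\lambda_L}$. There are $\delta,c>0$ with the following property. Let $\theta(t)$ be an $L$-Lipschitz curve whose mean $\bar\theta$ covers an interval of length $3\ell$, where $\ell\le1$. Suppose that $D(\theta(t))\le\delta\ell$ for all $t$. Then, for a set of $t$ of outer measure at least $c\ell/L$, there is a typical $\xi$ with*

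$$\|G^n(\theta(t))-\xi_n\mathbf 1\|\le\tau^nL_n(\xi)\quad\text{for all }n.$$

*Proof.* Choose $\sigma<\sigma_0<\tau$ and $\tau e^{\lambda_L}<\vartheta<1$. Put $b=\tau/\vartheta<e^{-\lambda_L}$. Let $I$ be the middle third of the covered interval. Let $\mathcal G$ be the set of typical $\xi\in I$ such that

$$\ell\,b^nL_n(\xi)\le K\operatorname{dist}(\xi_n,S)\quad\text{for all }n. \tag{5.9}$$

*The set $\mathcal G$ is large.* We show that $\operatorname{Leb}\mathcal G\ge\ell/2$ for some $K$ independent of $I$. Let $n_*$ be the first time with $|\phi^{n_*}(I)|\ge1$. For $n\le n_*$, bounded distortion gives $\ell L_n\asymp|\phi^n(I)|$. So (5.9) fails at time $n$ on a proportion at most $Cb^n/K$ of $I$.

Failure at a later time implies $Q(\xi_{n_*})>K/C$, where

$$Q(\xi)=\sup_kb^kL_k(\xi)/\operatorname{dist}(\xi_k,S).$$

The function $Q$ is $\pi$-periodic and finite at typical points. By bounded distortion, these failures also occupy a proportion of $I$ that tends to zero as $K\to\infty$.

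*Each $\xi\in\mathcal G$ is shadowed.* For a small constant $\delta_1$, put $r_n=\delta_1\ell\tau^nL_n(\xi)$ and

$$\mathcal Q_n=\{\theta:|\bar\theta-\xi_n|\le r_n,\ |\theta|_*\le r_n\}.$$

On $\mathcal Q_n$ we have $\|\theta-\xi_n\mathbf 1\|\le2r_n$. By (5.9), Lemma 7 applies with $\tilde\theta=\xi_n\mathbf 1$ and $\omega\le CK\delta_1\vartheta^n$.

Note that $r_{n+1}=\tau\phi'(\xi_n)r_n$. For small $\delta_1$ we obtain, on $\mathcal Q_n$,

$$|G(\theta)|_*\le\phi'(\xi_n)(\sigma_0+CK\delta_1)r_n\le r_{n+1}.$$

On the two faces $\bar\theta-\xi_n=\pm r_n$ we also obtain

$$\pm\big(\overline{G(\theta)}-\xi_{n+1}\big)\ge\phi'(\xi_n)(1-CK\delta_1)r_n>r_{n+1}.$$

So any arc that crosses $\mathcal Q_n$ between these faces has a subarc whose image crosses $\mathcal Q_{n+1}$. For small $\delta$, our curve has a subarc crossing $\mathcal Q_0$. Nested compact intervals now give a parameter $t(\xi)$ whose $n$-th image lies in $\mathcal Q_n$ for every $n$.

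*The shadowing parameters have large measure.* Take distinct $\xi,\tilde\xi\in\mathcal G$, with shadowing points $\theta,\tilde\theta$ and radii $r_k,\tilde r_k$. Let $n$ be the first time with $|\xi_n-\tilde\xi_n|>4(r_n+\tilde r_n)$. It exists because $\phi$ expands and the radii tend to zero.

For $k<n$, Lemma 7 applies to both pairs of orbits with $\omega\le CK\delta_1\vartheta^k$. These errors are summable, so

$$cL_n(\xi)|\xi-\tilde\xi|\le|\xi_n-\tilde\xi_n|\le2\|G^n\theta-G^n\tilde\theta\|\le CL_n(\xi)\|\theta-\tilde\theta\|.$$

Hence $|\xi-\tilde\xi|\le CL|t(\xi)-t(\tilde\xi)|$. The set $t(\mathcal G)$ therefore has outer measure at least $c\ell/L$. ∎

*Proof of Theorem (b).* Fix $\tau$ as in Lemma 8. Let $\mathcal B_\tau$ be the Borel set of initial conditions whose empirical measures converge to $\mu_{\rm syn}$ and which satisfy

$$\limsup_n n^{-1}\ln\Delta_n\le\lambda_L+\ln\tau.$$

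Membership depends only on the tail of the orbit. The derivatives of $\tan$ and $\tan\circ\phi$ are at most $C\operatorname{dist}(\cdot,S)^{-2}$. So the shadowing points of Lemma 8 belong to $\mathcal B_\tau$, by the definition of a typical point.

In angles, the curve of Proposition 6 has speeds $\asymp1/(Mr)$ and satisfies $D(\theta)\le C\delta/M$. For small $\delta$ it meets the hypotheses of Lemma 8, with $\ell\asymp1/M$ and $L\le C\ell/r$.

So for almost every $t_0$, the set $\mathcal B_\tau$ fills a fixed positive proportion of $[t_0-r,t_0+r]$ for arbitrarily small $r$. By the density theorem its complement on the line is null. Let $\tau$ decrease to $\sigma$ along a sequence. ∎

### 5.4 Study of unstable transverse states

Assume $\det A\ne0$, so that $\sigma>0$. For $\theta\in(-\pi/2,\pi/2)^N$, let $I_n$ be the smallest interval containing the coordinates of $G^n(\theta)$. Let $Z_\omega$ be the set of $\theta$ for which every $I_n$ avoids $S$ and satisfies $\omega(I_n)\le\omega$.

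**Lemma 9.** *Let $\gamma\le0$ and $\gamma<\Lambda$. If $\omega$ is small, then almost every $\theta\in Z_\omega$ satisfies $|I_n|>e^{\gamma n}$ for all large $n$.*

*Proof.* On $Z_\omega$ we have $I_{n+1}\subset\phi(I_n)$. So there is a point $\xi$ with $\xi_n\in I_n$ for all $n$. Let $\xi(\theta)$ be the smallest one.

Put $\zeta=(\Lambda-\gamma)/2$, and choose $\chi>0$ with $2\chi<\zeta$ and $\chi<c_\zeta$. Appendix B provides a two-dimensional subspace $V$ containing $\mathbf 1$ such that, whenever all $\|E_k\|$ are small, $T_n=(A+E_{n-1})\cdots(A+E_0)$ satisfies

$$\|T_nv\|\ge c\,\sigma^ne^{-\chi n}\|v\|\quad(v\in V),\qquad\|T_n\mathbf 1\|\ge c\,e^{-\chi n}. \tag{5.10}$$

Fix $\omega$ small enough for this to apply. Constants may now depend on $\omega$.

For large $n$, partition $[-\pi/2,\pi/2]$ into intervals $U$ with $\frac12\omega e^{\gamma n}\le|\phi^n(U)|\le\omega e^{\gamma n}$. Then $|U|\asymp e^{\gamma n}/L_n(\xi)$ for $\xi\in U$. Let

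$$Z_{n,U}=\{\theta\in Z_\omega:\xi(\theta)\in U,\ |I_n|\le e^{\gamma n}\}.$$

For two points $\theta,\tilde\theta$ of this set, Lemma 7 applies with $5\omega$ at all times $k<n$. At time $n$ the two orbits are within $3e^{\gamma n}$ of each other. Hence $\|T_n(\theta-\tilde\theta)\|\le C|U|$ for a product $T_n$ as above.

By (5.10), the section of $Z_{n,U}$ by any plane parallel to $V$ has diameter at most $C|U|e^{\chi n}\sigma^{-n}$. Its section by any line parallel to $\mathbf 1$ has diameter at most $C|U|e^{\chi n}$. Fubini's theorem gives

$$\operatorname{Leb}Z_{n,U}\le C|U|e^{\chi n}\min\big(1,|U|e^{\chi n}\sigma^{-n}\big).$$

If $L_n\ge e^{(\lambda_L-\zeta)n}$ somewhere on $U$, then $|U|\sigma^{-n}\le Ce^{-\zeta n}$. The remaining intervals have total length at most $Ce^{-c_\zeta n}$, by (4.1). Summing over $U$,

$$\operatorname{Leb}\{\theta\in Z_\omega:|I_n|\le e^{\gamma n}\}\le C\big(e^{(2\chi-\zeta)n}+e^{(\chi-c_\zeta)n}\big).$$

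The Borel–Cantelli lemma completes the proof. ∎

*Proof of Theorem (c).* Suppose that $\Delta_n\to0$, and let $X_n=[\min x(n),\max x(n)]$. For large $n$ this interval contains no pole, since otherwise $D(\Phi(x(n)))$ would be large. By (3.2),

$$\int_{\arctan X_n}\frac{d\theta}{\operatorname{dist}(\theta,S)}\le C\int_{X_n}h\,dx\le C\int_{X_n}\Phi'\,dx\le C\Delta_n\to0.$$

So, for every $\omega>0$, the angles of the orbit eventually lie in $Z_\omega$.

Next, $\det DF\ne0$ almost everywhere. For $\epsilon\in\{0,1\}$, the matrix $DF$ is the product of $A$ and a positive diagonal matrix. For analytic $\phi$, the function $\det DF$ is meromorphic on $\mathbb R^N$ and equals $\Phi'(x_1)^N\det A$ on the diagonal. In either case, preimages of null sets under $F$ are null.

If $\Lambda>0$, apply Lemma 9 with $\gamma=0$. Since $|I_n|\le1$ on $Z_\omega$ for small $\omega$, that set is null. Hence $\Delta_n\to0$ only on a null set.

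If $\Lambda\le0$, let $\gamma$ increase to $\Lambda$ along a sequence. Because $\arctan$ is 1-Lipschitz, almost every orbit with $\Delta_n\to0$ satisfies

$$\liminf_n n^{-1}\ln D(x(n))\ge\Lambda.$$

Together with (b), this gives the other two cases.

For $\epsilon=1$, invertibility of $A$ gives $D(\Phi(x(n)))\le CD(x(n+1))$. So $D(x(n))\to0$ is equivalent to $\Delta_n\to0$. The case $\epsilon=0$ is conjugate to $\epsilon=1$ through $x\mapsto Ax$. This proves the last sentence of the theorem. ∎

Under the hypotheses of (c), the asymptotic time constant of synchronization is thus $-1/(\lambda_L+\ln\sigma)$. The value $-1/\ln\sigma$ of [1] measures the transverse error relative to the stretching along the diagonal.

## 6. Some examples of coupled maps with corresponding graph

**Local maps.** Consider a rational map

$$\Phi(x)=ax+b-\sum_k\frac{c_k}{x-p_k},\qquad a,c_k>0,\quad b,p_k\in\mathbb R,$$

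with at least one pole and a fixed point in the upper half-plane. A real affine change of variable commutes with the coupling and moves that point to $i$. The circle map is then a Blaschke product vanishing at the origin, so $\phi'>1$. The theorem applies, with $\phi$ analytic.

This class contains

$$\Phi(x)=\alpha\cot(m\operatorname{arccot}x),$$

with $0<\alpha<m$ for even $m$, and $1/m<\alpha<m$ for odd $m$. The fixed point lies on the imaginary axis. The substitution $v=x^2/(1+x^2)$ turns these maps into the hierarchy used in [1],

$$v\mapsto\frac{\alpha^2T_m(\sqrt v)^2}{1+(\alpha^2-1)T_m(\sqrt v)^2},$$

where $T_m$ is the Chebyshev polynomial. Our theorem concerns coupling that is linear in $x$. Coupling that is linear in $v$ has the same region (2.1), but it is a different nonlinear system and is not covered.

For $m=2$ we get the Boole map $\Phi(x)=a(x-1/x)$ with $0<a<1$. Its exponent is $\lambda_L=\ln\big(1+2\sqrt{a(1-a)}\big)$ [19].

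**Graphs.** Take $a=1/2$, so that $\lambda_L=\ln2$, and nearest neighbour coupling of strength $\eta=\eta_1\le1$. By (2.1) and the theorem, almost every orbit synchronizes in the following ranges.

| Graph | Nontrivial eigenvalues of $A$ | Range |
|---|---|---|
| Complete graph $K_N$ | $1-\frac{N\eta}{N-1}$ | $\frac{N-1}{2N}<\eta<\frac{3(N-1)}{2N}$ |
| Petersen graph | $1-\frac{2\eta}3,\ 1-\frac{5\eta}3$ | $\frac34<\eta<\frac9{10}$ |
| Cycle $C_5$ | $1-\eta+\eta\cos\frac{2\pi j}5,\ j=1,2$ | $\frac{5+\sqrt5}{10}<\eta<\frac{3(5-\sqrt5)}{10}$ |

On a cycle with $N\ge6$ one always has $\sigma\ge3/5$. For $0<\eta<1$ and $\det A\neq0$, almost every orbit then synchronizes only intermittently.

**The exceptional set is needed.** For two externally coupled Boole maps with $\lambda_1\neq0$, the line $x_2=-x_1$ is invariant and carries the map $x_1\mapsto\lambda_1\Phi(x_1)$. No orbit on this line synchronizes. So "almost every" cannot be replaced by "every".

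The Boole map also has the period-two orbit $\pm\sqrt{a/(1+a)}$, on which $\Phi'=1+2a$. For $a>1/2$ this exceeds $e^{\lambda_L}$. In the range

$$\frac1{1+2a}<\sigma<e^{-\lambda_L}$$

the synchronized state therefore contains a transversely unstable periodic orbit, and yet it attracts almost every point. The criterion $\sigma\sup|\Phi'|<1$ gives nothing here, since $\Phi'$ is unbounded.

## 7. Conclusion and outlook

For expanding maps of the line, the region (2.1) computed from the Bose–Mesner algebra governs the global dynamics. Inside it, the synchronized measure describes the statistics of almost every orbit. Beyond its boundary, for the nondegenerate couplings of part (c), synchronization is only intermittent.

The argument uses monotonicity of the branches and nonnegativity of the coupling. It does not cover unimodal maps or negative weights. Three further questions remain:

- Does $\Delta_n$ fail to converge to zero almost surely when $\Lambda=0$?
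- How does the waiting time before synchronization grow with $N$?
- Is there a unique physical measure when $\Lambda>0$?

## Appendix A

With $x=\tan\theta$, differentiation gives

$$\Phi'=\phi'(\theta)\frac{1+\Phi^2}{1+x^2},\qquad(\ln\Phi')'=\frac{\phi''/\phi'+2\phi'\Phi-2x}{1+x^2}.$$

The first formula is (3.1). Near a pole, $|\Phi|\asymp1/\rho$. Near $\theta=\pi/2$, Taylor expansion of $\phi$ gives (3.3). These facts and the two formulas give (3.2).

For the second weight in Lemma 1, take $K\ge1$ large and define

$$g(x)=1+x^2\quad(|x|\le K),\qquad g(x)=1+2K|x|-K^2\quad(|x|\ge K).$$

This function is even, convex and $2K$-Lipschitz, and $1\le g(x)\le1+x^2$. We claim that $\Phi'g\ge g\circ\Phi$.

For $|x|\le K$ this follows from (3.1). For $X=|x|>K$, we have $g(X)\le2KX$, and (3.3) gives

$$\Phi'(x)g(x)\ge ag(X)-CK,\qquad g(\Phi(x))\le g(aX)+CK,$$

with $C$ independent of $K$. By convexity, $ag(X)-g(aX)$ is nondecreasing in $X$. Its value at $X=K$ is $(1-a)(aK^2-1)$, which exceeds $2CK$ for large $K$. This proves the claim.

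## Appendix B

Split $\mathbb R^N=V_+\oplus V_-$ into $A$-invariant subspaces, where $V_+$ corresponds to the eigenvalues of modulus at least $\sigma$. Then $\mathbf 1\in V_+$ and $\dim V_+\ge2$.

It suffices to treat small $\chi>0$. In suitable norms, $A$ stretches every vector of $V_+$ by at least $\sigma e^{-\chi/2}$, and its norm on $V_-$ is strictly smaller than this number. Every matrix close enough to $A$ then preserves the cone $\|v_-\|\le\|v_+\|$. On that cone it stretches $v_+$ by at least $\sigma e^{-\chi}$.

This proves the first bound in (5.10), for any two-dimensional $V\subset V_+$ containing $\mathbf 1$. The second bound follows in the same way, with $V_+=\mathbb R\mathbf 1$ and 1 in place of $\sigma$.
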